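\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip=16pt

\begin{center}
{\Large\bf Sign and size of QCD parity violation at LHC\\[2mm]
for arbitrary warp factor}

\vspace{8mm}
{\bf Abstract}\\[4mm]
\parbox{13cm}{
In warped gauge-Higgs unification, Kaluza-Klein (KK) gluons couple differently to left- and right-handed quarks, so that top pair production violates parity.
We determine the sign of the resulting asymmetries and bound their size for every monotonic warp function.
The calculation is at tree level and keeps the entire KK gluon tower and the top mass.
One chiral amplitude always has a zero $s_0$ between $g_w^2f_H^2$ and the first KK mass squared, where $f_H$ is the Higgs decay constant.
For bulk masses of equal sign, the forward-backward asymmetry is negative below this zero, and at large volume it is positive above about $2s_0$.
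Below $g_w^2f_H^2$, the forward-backward and left-right asymmetries obey geometry-independent upper bounds with optimal coefficients.
At $s_0$ they obey lower bounds which approach $1/4$ and $1/3$ at large volume and high energy.
We also bound the effect of the KK gluon widths, and find that the charge asymmetry reported earlier for this model should have the opposite sign.
}
\end{center}

\section{Introduction}

The Higgs boson observed at the LHC leaves open why the electroweak scale is so far below the Planck scale.
The warped extra dimension of Randall and Sundrum (RS) \cite{RS} explains this hierarchy, and with bulk fermions it also explains the hierarchy of quark masses \cite{bulk}.
In gauge-Higgs unification the Higgs boson itself is a part of a five-dimensional gauge field \cite{ACP,HTU}.
The two chiralities of a quark then sit at different places in the extra dimension.
Their couplings to Kaluza-Klein (KK) gluons differ, and the strong interaction no longer conserves parity.

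The top polarization was proposed as a probe of KK gluons in Refs.~\cite{pol}.
Haba, Kaneta and Tsuno \cite{HKT} studied it in the $SO(5)\times U(1)$ model, keeping three KK gluons in RS space.
At two parameter points they found numerically a left-right asymmetry close to $-1$ at high mass.
They also reported a charge asymmetry of $-0.04$ in total, reaching $-0.4$ at high mass, and concluded that it can be sizable for specific parameters.

Several related results are known.
The asymmetry from one color-octet vector is given in Refs.~\cite{FR}.
The whole tower has been summed at zero momentum transfer, both in RS space \cite{Bauer} and for general metrics \cite{CGQ}.
A single broad KK gluon is treated in Ref.~\cite{broad}, and the mixing of overlapping resonances in Ref.~\cite{CDD}.
For electroweak KK bosons in gauge-Higgs unification, a dip and a sign change of the $e^+e^-$ forward-backward asymmetry have been found numerically \cite{ee}.
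Ref.~\cite{zero} points out that amplitude zeros far below a resonance are generic at strong coupling.
To our knowledge, none of these works fixes the sign or bounds the size of the top asymmetries over a class of geometries.

In this paper we do so for every monotonic warp function, with all KK gluons included and without expanding in the energy.
We show that the asymmetries are organized around a zero of one chiral amplitude.
They have a definite sign below this zero and a guaranteed size at it.
The Higgs decay constant alone limits how low the zero can lie and how fast the asymmetries can grow.
The results cover both the model of Ref.~\cite{HKT} and the up quark channel of the later GUT-inspired model \cite{GUT,LHC}.

Section 2 describes the model.
In section 3 we sum the tower, state and derive the bounds, and apply them to the LHC and to RS space.
Section 4 contains the conclusion.

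\section{Gauge-Higgs unification model with general warp factor}

We take the field content of Ref.~\cite{HTU} and the metric
\begin{equation}
ds^2=e^{-2\sigma(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad 0\le y\le L .
\end{equation}
The warp function $\sigma$ is continuous, non-decreasing and not constant, but otherwise arbitrary.
RS space is the case $\sigma=ky$, with warp factor $z_L=e^{kL}$.
Each generation has a bulk mass $c\,\sigma'(y)$.
There are no brane kinetic terms and no flavor mixing.
We use zero mode profiles for the quarks, which is the lowest order in the Wilson line phase $\theta_H$.

With $\xi=y/L$, define
\begin{equation}
p_\nu=\frac{e^{\nu\sigma}}{Z_\nu},\quad
Z_\nu=\int_0^1 e^{\nu\sigma}d\xi,\quad
F_\nu(\xi)=\int_0^\xi p_\nu\,d\xi',\quad
\phi_\nu=\xi-F_\nu .
\label{prof}
\end{equation}
The probability density of the gluon zero mode is $p_0=1$, and that of the Higgs boson is $p_2$.
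Left- and right-handed quarks have $p_{1-2c}$ and $p_{1+2c}$.
We also write
\begin{equation}
H=F_2,\qquad w=L^2e^{2\sigma},\qquad W=\int_0^1w\,d\xi,\qquad w\,d\xi=W\,dH .
\end{equation}

The normalized Higgs mode of $A_y$ is $e^{2\sigma}/(\int e^{2\sigma}dy)^{1/2}$.
It gives the decay constant $f_H^2=2/(g_w^2W)$, where $g_w$ is the weak coupling (see Ref.~\cite{Falkowski} for general warp functions).
The basic scale of our analysis is
\begin{equation}
s_H\equiv\frac2W=g_w^2f_H^2\simeq\frac{4m_W^2}{\sin^2\theta_H}.
\label{sH}
\end{equation}

The overlap of the quark and Higgs modes gives masses proportional to $(Z_{1-2c}Z_{1+2c})^{-1/2}$.
The group theory factor can be read from Eqs.~(3.16) and (3.17) of Ref.~\cite{HTU}.
For the two quarks $U,D$ of one generation,
\begin{equation}
\frac{m_U^2+m_D^2}{m_W^2}=\frac{Z_0Z_2}{Z_{1-2c}Z_{1+2c}} .
\end{equation}
Since $\ln Z_\nu$ is strictly convex in $\nu$, the right-hand side decreases with $|c|$, and it equals one at $|c|=1/2$.
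The observed masses therefore require $|c_t|<1/2<|c_q|$ for $q=u,d,s,c$ in every geometry.
We assume
\begin{equation}
0<c_t\le\tfrac12<c_q .
\label{cond}
\end{equation}
Reversing the sign of a bulk mass only exchanges the two chiralities of that quark.

For $\nu<\nu'$, the difference $p_\nu-p_{\nu'}$ is positive at $\xi=0$, negative at $\xi=1$, and changes sign once.
Hence $F_\nu>F_{\nu'}$ for $0<\xi<1$, and (\ref{cond}) gives the ordering
\begin{equation}
\xi-1\le\phi_{q_L}<0\le\phi_{t_L}<\phi_{t_R}\le\xi-H<\phi_{q_R}\le\xi .
\label{order}
\end{equation}
Also, $\phi_\nu'=1-p_\nu$ is monotonic, so $|\phi_\nu|$ is concave and vanishes at both ends.

Two numbers will measure how chiral the quarks are:
\begin{equation}
r=\frac{{\cal N}(1-2c_t)}{{\cal N}(1+2c_t)},\quad
\eta=\frac{{\cal N}(1-2c_q)}{{\cal N}(1+2c_q)},\quad
{\cal N}(\nu)=\int(1-\xi)\,|\phi_\nu|\,dH .
\label{reta}
\end{equation}
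They require no knowledge of the KK spectrum.
By (\ref{order}), $0\le r<1$.

\section{Top pair observables at LHC}

\subsection{Production amplitudes}

Gluon fusion is unchanged at tree level, because a KK gluon does not couple to two gluons.
In $q\bar q\to t\bar t$ at squared energy $s$, the QCD amplitude for the chiral currents $i$ and $j$ is multiplied by
\begin{equation}
K_{ij}(s)=1-sG_{ij}(s),\qquad
G_{ij}(s)=\sum_{n\ge1}\frac{g_i^ng_j^n}{m_n^2-s},\qquad
g_i^n=\int_0^1p_if_n\,d\xi .
\end{equation}
The couplings $g_i^n$ are in units of $g_s$.
The gluon modes satisfy $-(f_n'/w)'=m_n^2f_n$, with $f_n'=0$ at both ends and $\int f_n^2d\xi=1$.

The terms of this sum have varying signs, so we rewrite it using the standard pairing of Neumann and Dirichlet modes \cite{Lim}.
The functions $\chi_n=f_n'/(m_nw)$ obey $-\chi_n''=m_n^2w\chi_n$ and vanish at both ends.
Conversely, every solution of this Dirichlet problem gives a gluon mode $-\chi_n'/m_n$.
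The $\chi_n$ are thus a complete orthonormal set for $\langle f,g\rangle=\int fg\,w\,d\xi$.
They are the eigenfunctions, with eigenvalues $m_n^{-2}$, of
\begin{equation}
(Tf)(\xi)=\int_0^1D(\xi,\xi')f(\xi')w(\xi')\,d\xi',\qquad
D(\xi,\xi')=\xi_<(1-\xi_>),
\end{equation}
where $\xi_<$ and $\xi_>$ are the smaller and the larger argument.
Since $\int f_nd\xi=0$, integration by parts gives $g_i^n=-\int\phi_i'f_nd\xi=m_n\langle\phi_i,\chi_n\rangle$.
Therefore
\begin{equation}
G_{ij}(s)=\langle\phi_i,R_s\phi_j\rangle,\qquad
R_s=(1-sT)^{-1}=\sum_{l\ge0}s^lT^l\quad(0\le s<m_1^2).
\label{rep}
\end{equation}
At $s=0$ this is the known contact interaction \cite{CGQ}.
The kernel $D$ is positive, so $R_s$ maps positive functions to positive functions.
The trace of $T$ gives
\begin{equation}
\frac1{m_1^2}\le\sum_n\frac1{m_n^2}=\int_0^1\xi(1-\xi)w\,d\xi\le\frac W4 ,
\label{trace}
\end{equation}
and in particular $s_H\le m_1^2/2$.

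Let the first index of $K$ be the chirality of the light quark and the second that of the top quark, and write
\begin{equation}
K_{RR}=1-a_R,\quad K_{RL}=1-a_L,\quad K_{LR}=1+b_R,\quad K_{LL}=1+b_L .
\end{equation}
By (\ref{order}) and (\ref{rep}), $0\le a_L<a_R$ and $0\le b_L<b_R$.
We need two stronger properties.

\paragraph{Ratios of amplitudes.}
For all $0<s<m_1^2$,
\begin{equation}
a_L\le r\,a_R,\qquad b_L\le r\,b_R,\qquad b_R\le\eta\,a_R .
\label{ratio}
\end{equation}
We use a single-crossing argument of the kind familiar from total positivity \cite{Karlin}.
Take nonzero exponents $\nu<\nu'$, and put $\psi=|\phi_\nu|-\lambda|\phi_{\nu'}|$ with $\lambda={\cal N}(\nu)/{\cal N}(\nu')$.
The derivative $\psi'$ depends on $\xi$ only through $\sigma$, and
\begin{equation}
\frac{d\psi'}{d\sigma}=-|\nu|\,p_\nu+\lambda|\nu'|\,p_{\nu'} .
\end{equation}
This can change sign only from negative to positive.
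So $\psi$ is first concave and then convex, where either part may be absent.
As $\psi(0)=\psi(1)=0$, there is a point $\xi_*$ with $\psi\ge0$ to its left and $\psi\le0$ to its right.
By the choice of $\lambda$ we have $\langle1-\xi,\psi\rangle=0$, so $\xi_*$ can be taken inside the interval.

Now let $h=R_s|\phi_\mu|$ for any $\mu$.
Then $h=|\phi_\mu|+sTh$ with $(Th)''=-wh\le0$.
Thus $h$ is concave and $h(1)=0$, which makes $\tilde h=h/(1-\xi)$ non-decreasing.
It follows that
\begin{equation}
\langle h,\psi\rangle=\big\langle\tilde h-\tilde h(\xi_*),\,(1-\xi)\psi\big\rangle\le0 .
\end{equation}
Choosing $(\mu;\nu,\nu')$ to be the exponents of $(q_R;t_L,t_R)$, $(q_L;t_L,t_R)$ and $(t_R;q_L,q_R)$ gives the three inequalities (\ref{ratio}).
If $c_t=1/2$, the first two hold trivially because $\phi_{t_L}=0$.

\paragraph{Growth with energy.}
Put $u=s/s_H$. For $u\le1$,
\begin{equation}
a_R+b_R\le u,\qquad b_R\le u/3 .
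\label{growth}
\end{equation}
For the first inequality, let $h=R_s1$, so that $h=1+2u\int Dh\,dH'$.
By (\ref{order}), $0\le\phi_{q_R}-\phi_{q_L}\le1$ and $0\le\phi_{t_R}\le\xi-H$.
Hence $a_R+b_R\le2u\int h\,(\xi-H)\,dH$.
Using $D(\xi,\xi')\le1-\xi'$ and $\int(1-H)dH=1/2$, we obtain
\begin{equation}
\int h\,(1-H)\,dH\le\frac12+u\int h\,(1-\xi)\,dH .
\end{equation}
Subtracting $\int h(1-\xi)dH$ from both sides gives
\begin{equation}
\int h\,(\xi-H)\,dH\le\frac12-(1-u)\int h\,(1-\xi)\,dH\le\frac12 ,
\end{equation}
as required.

For the second inequality, $D(\xi,\xi')\le\xi'(1-\xi)$ and (\ref{trace}) give $sT(1-\xi)\le\frac u2(1-\xi)$.
Therefore $R_s|\phi_{q_L}|\le R_s(1-\xi)\le2(1-\xi)$, and
\begin{equation}
b_R\le4u\int(1-\xi)(\xi-H)\,dH\le u\int(1-H)^2dH=\frac u3 .
\end{equation}

\subsection{Sign and size of the asymmetries}

Let $\beta=(1-4m_t^2/s)^{1/2}$, and let $\theta$ be the angle between $q$ and $t$ in the partonic rest frame.
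For light quark chirality $\epsilon=+1$ ($R$) or $-1$ ($L$), define $V_\epsilon=(K_{\epsilon R}+K_{\epsilon L})/2$ and $X_\epsilon=(K_{\epsilon R}-K_{\epsilon L})/2$.
In a common normalization, the squared amplitudes for opposite $t$ and $\bar t$ helicities are $|V_\epsilon\pm\beta X_\epsilon|^2(1\pm\epsilon\cos\theta)^2$, where $\pm$ is the top helicity.
Each of the two equal-helicity states has $(1-\beta^2)|V_\epsilon|^2\sin^2\theta$.

We denote by $\hat A_{FB}$ the asymmetry in the sign of $\cos\theta$.
The left-right asymmetry $\hat A_{LR}$ is the fraction of top quarks with negative helicity minus the fraction with positive helicity.
Integration over $\theta$ gives
\begin{equation}
\hat A_{FB}=\frac{3\beta(\Delta_R-\Delta_L)}{4N},\qquad
\hat A_{LR}=-\frac{\beta(\Delta_R+\Delta_L)}{N},\qquad
\frac{\hat\sigma}{\hat\sigma_0}=\frac{N}{2(3-\beta^2)} .
\label{obs}
\end{equation}
Here $\hat\sigma$ is the partonic cross section, $\hat\sigma_0$ is its QCD value, and
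\begin{equation}
\Delta_\epsilon=|K_{\epsilon R}|^2-|K_{\epsilon L}|^2,\qquad
N=N_R+N_L,\qquad
N_\epsilon=(3-\beta^2)|V_\epsilon|^2+2\beta^2|X_\epsilon|^2 .
\end{equation}

We can now state the main result.
It holds for every warp function of section 2 and all bulk masses (\ref{cond}), and the asymmetries refer to $s>4m_t^2$.

\begin{itemize}
\item[(i)] {\it Zero.}
$K_{RR}$ has exactly one zero $s_0$ in $(0,m_1^2)$, and $s_0>s_H$.

\item[(ii)] {\it Sign.}
For $s\le s_0$, $\hat A_{FB}<0$ and $|\hat A_{LR}|\le\frac43|\hat A_{FB}|$.
Suppose in addition that
\begin{equation}
(1-r)^2>\eta(2+\eta).
\label{chiral}
\end{equation}
Then $\hat A_{LR}>0$ for $s\le s_0$, and both signs are reversed at higher energy:
\begin{equation}
\hat A_{FB}>0,\quad \hat A_{LR}\le-\tfrac43\hat A_{FB}
\qquad\text{for}\quad\frac{2s_0}{1-\eta}<s<m_1^2 .
\label{reverse}
\end{equation}

\item[(iii)] {\it Upper bounds.}
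For $s\le s_H$,
\begin{equation}
\frac{\hat\sigma}{\hat\sigma_0}|\hat A_{FB}|\le\frac{3\beta}{4(3-\beta^2)}\,\frac{s}{g_w^2f_H^2},\qquad
\frac{\hat\sigma}{\hat\sigma_0}|\hat A_{LR}|\le\frac{\beta}{3-\beta^2}\,\frac{s}{g_w^2f_H^2}.
\label{upper}
\end{equation}

\item[(iv)] {\it Lower bounds.}
At $s=s_0$,
\begin{equation}
-\hat A_{FB}\ge\frac{3\beta(1-r)^2}{(3+\beta^2)(1-r)^2+4(3-\beta^2)} ,
\label{lowFB}
\end{equation}
and, if (\ref{chiral}) holds,
\begin{equation}
\hat A_{LR}\ge\frac{4\beta\,[(1-r)^2-\eta(2+\eta)]}{(3+\beta^2)(1-r)^2+4(3-\beta^2)(1+\eta)^2}.
\label{lowLR}
\end{equation}
\end{itemize}
For $\beta\to1$ and $r,\eta\to0$ the lower bounds are $1/4$ and $1/3$.
Optimality is shown in section 3.4.
By (\ref{obs}), reversing the sign of $c_q$ reverses $\hat A_{FB}$ only, and reversing that of $c_t$ reverses both asymmetries.

\paragraph{Derivation of (i).}
By (\ref{rep}), $a_R$ is a power series in $s$ with positive coefficients and $a_R(0)=0$.
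The lowest Dirichlet mode $\chi_1$ has no node, so $g^1_{q_R}g^1_{t_R}>0$ and $a_R\to\infty$ as $s\to m_1^2$.
Thus $a_R=1$ at exactly one point.
At $s=s_H$, (\ref{growth}) gives $a_R\le1-b_R<1$, so $s_0>s_H$.

\paragraph{Derivation of (ii).}
Write $a=a_R$.
For every $0<s<m_1^2$, (\ref{ratio}) gives
\begin{equation}
0<\Delta_L\le\eta a(2+\eta a).
\label{DL}
\end{equation}
For $s\le s_0$ we have $a\le1$, and $-\Delta_R\ge(1-ra)^2-(1-a)^2>0$.
Since $\Delta_R<0<\Delta_L$, the first two claims follow from (\ref{obs}).
Furthermore,
\begin{equation}
-\Delta_R-\Delta_L\ge a\,[\,2(1-r-\eta)-a(1-r^2+\eta^2)\,]\ge a\,[(1-r)^2-\eta(2+\eta)],
\end{equation}
which is positive under (\ref{chiral}).

Condition (\ref{chiral}) also implies $r+\eta<1$.
Since $a_R(s)/s$ increases, $a\ge s/s_0>2/(1-\eta)$ in the range (\ref{reverse}).
If $ra\le2$, then $|1-a_L|\le1$ and
\begin{equation}
\Delta_R-\Delta_L\ge a(1+\eta)\,[(1-\eta)a-2]>0 .
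\end{equation}
If $ra>2$, then $|1-a_L|\le ra-1$ and
\begin{equation}
\Delta_R-\Delta_L\ge a\,[(1-r^2-\eta^2)a-2(1-r+\eta)]>0 ,
\end{equation}
because $1-r^2-\eta^2=(1-\eta)(1-r+\eta)+r(1-r-\eta)$.
Together with $\Delta_L>0$, this proves (\ref{reverse}).

\paragraph{Derivation of (iii).}
Put $S=a_R+b_R$, so that $S\le u\le1$. By (\ref{growth}),
\begin{equation}
\Delta_L-\Delta_R\le(1+b_R)^2-(1-a_R)^2=S(2-S+2b_R)\le u\Big(2-\frac u3\Big)\le2u .
\end{equation}
Inserting this in (\ref{obs}) and using $|\hat A_{LR}|\le\frac43|\hat A_{FB}|$ gives (\ref{upper}).

\paragraph{Derivation of (iv).}
At $s_0$ we have $a_R=1$ and $a_L\le r$, so that
\begin{equation}
-\Delta_R=(1-a_L)^2\ge(1-r)^2,\qquad N_R=\tfrac14(3+\beta^2)(1-a_L)^2 .
\end{equation}
Write the right-hand side of (\ref{lowFB}) as $3\beta Q/4$.
The function $x/[\frac14(3+\beta^2)x+3-\beta^2]$ increases with $x$ and equals $Q$ at $x=(1-r)^2$.
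Hence $-\Delta_R\ge Q\,(N_R+3-\beta^2)$.

It remains to show $\Delta_L\ge QE$, where $E=N_L-(3-\beta^2)$.
With $B=b_R+b_L$ and $d=b_R-b_L$,
\begin{equation}
\Delta_L=d(2+B),\qquad
E=(3-\beta^2)\Big(B+\frac{B^2}4\Big)+\frac{\beta^2d^2}2\le\frac32B(2+B).
\end{equation}
By (\ref{ratio}), $d\ge B(1-r)/(1+r)$.
Therefore $\Delta_L/E\ge\frac23(1-r)/(1+r)\ge\frac12(1-r)^2\ge Q$.
Adding the two inequalities gives $\Delta_L-\Delta_R\ge QN$, which is (\ref{lowFB}).

Finally, $2\beta^2\le3-\beta^2$ and $V_L,X_L\ge0$ give
\begin{equation}
N_L\le(3-\beta^2)(V_L+X_L)^2\le(3-\beta^2)(1+\eta)^2 .
\end{equation}
We insert this and (\ref{DL}) in (\ref{obs}).
The resulting lower bound on $\hat A_{LR}$ increases with $(1-a_L)^2$, and (\ref{lowLR}) follows.

\subsection{Finite widths}

The first KK gluon of this model can be broader than its mass, so the effect of the widths has to be checked.
Let $i,j$ run over the twelve chiral quark currents.
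Quark loops give the inverse transverse propagator
\begin{equation}
(s-m_n^2)\delta_{nm}+is\sum_{ij}g_i^n\gamma_{ij}g_j^m ,
\end{equation}
where the zero mode is included with $g_i^0=1$.
For massless quarks $\gamma_{ij}=\delta_{ij}\alpha_s/12$.
In the top block, the eigenvalues of $\gamma$ are $\alpha_s/12$ times $\beta(3-\beta^2)/2$ and $\beta^3$ \cite{broad}.
Thus $0\le\gamma\le\alpha_s/12$ as a matrix.
Summing the Dyson series, with all mixing between KK levels, replaces $K$ by the usual $K$-matrix form ${\cal K}=K(1+i\gamma K)^{-1}$.

Let $\kappa=\max_{ij}|K_{ij}|$ and $M=\gamma^{1/2}K\gamma^{1/2}$.
The matrix $M$ is real and symmetric with $\|M\|\le\alpha_s\kappa$, and
\begin{equation}
{\cal K}-K=-K\gamma^{1/2}\,\frac{i+M}{1+M^2}\,\gamma^{1/2}K .
\end{equation}
Each column of $\gamma^{1/2}K$ has squared norm at most $\alpha_s\kappa^2$.
Hence $|{\cal K}_{ij}-K_{ij}|\le\alpha_s\kappa^2$ and $|{\rm Re}\,{\cal K}_{ij}-K_{ij}|\le\alpha_s^2\kappa^3$, which give
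\begin{equation}
\big|{\rm Re}({\cal K}_{ij}{\cal K}_{kl}^*)-K_{ij}K_{kl}\big|\le3\alpha_s^2\kappa^4 .
\label{width}
\end{equation}
The quantities $\Delta_\epsilon$ and $N$ are built from these bilinears only.
Where $\kappa$ is of order one, the widths therefore enter at order $\alpha_s^2$, however large $\Gamma_1/m_1$ is.
A fixed-width propagator does not have this property, since it alters the interference term even at $s\ll m_1^2$.

\subsection{Results in RS space}

Put $\ell=kL$ and $\tau=e^{k(y-L)}$.
Then $1-\xi=-\ln\tau/\ell$ and
\begin{equation}
\phi_\nu=e_\nu(1-\tau^\nu)+\frac{\ln\tau}{\ell},\qquad e_\nu=\frac1{1-z_L^{-\nu}} .
\end{equation}
Dropping terms of order $z_L^{-2}$, we have $dH=2\tau\,d\tau$ on $(0,1)$.
For $\nu,\nu'>0$, elementary integrals give
\begin{align}
{\cal N}(\nu)&=\frac1\ell\Big(n_\nu-\frac1{2\ell}\Big),\qquad
n_\nu=e_\nu\frac{\nu(\nu+4)}{2(\nu+2)^2},\\
J(\nu,\nu')&\equiv\int\phi_\nu\phi_{\nu'}dH
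=\frac{e_\nu e_{\nu'}\,\nu\nu'(\nu+\nu'+4)}{(\nu+2)(\nu'+2)(\nu+\nu'+2)}
-\frac{n_\nu+n_{\nu'}}\ell+\frac1{2\ell^2}.
\label{J}
\end{align}
Since $|\phi_{q_L}|\le1-\xi$, we also have $\eta\le1/(2\ell\,n_{1+2c_q}-1)$.
The derivations above remain valid with this upper value in place of $\eta$.

Let $J_{qq}$, $J_{qt}$ and $J_{tt}$ denote $J$ for the right-handed exponents.
Eq.~(\ref{rep}) and the Cauchy-Schwarz inequality give
\begin{equation}
sWJ_{qt}\le a_R\le\frac{sW\sqrt{J_{qq}J_{tt}}}{1-s/m_1^2}.
\end{equation}
The integral in (\ref{trace}) gives $m_1^{-2}\le W/(2\ell)$.
The zero is therefore confined to
\begin{equation}
\frac1{2\sqrt{J_{qq}J_{tt}}+1/\ell}\le\frac{s_0}{s_H}\le\frac1{2J_{qt}} .
\label{bracket}
\end{equation}

These formulas show that the main result is optimal in the class (\ref{cond}).
Take $c_t=1/2$, $c_q\to\infty$ and $\ell\to\infty$ at fixed $W$.
Then $r=0$, $\eta\to0$ and $J_{qt}\to1/2$, so $s_0\to s_H$ and the bound in (i) cannot be raised.
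In this limit (\ref{lowFB}) and (\ref{lowLR}) become equalities.
For $u\le1$, (\ref{growth}) forces $a_R\to u$ and $b_R\to0$.
Both left-hand sides of (\ref{upper}) then tend to $1-u/2$ times the right-hand sides, so the coefficients cannot be lowered.

\begin{table}[htbp]
\begin{center}
\small
\begin{tabular}{c|cc|cc|c|cc}
\hline\hline
$z_L$ & $c_q$ & $c_t$ & $r$ & $\eta$ & $\sqrt{s_0/s_H}$ & $-\hat A_{FB}\ge$ & $|\hat A_{LR}|\ge$\\
\hline
$10^{15}$ & $0.843$ & $0.432$ & $0.136$ & $0.037$ & $1.187$--$1.215$ & $0.20$ & $0.23$\\
$10^{20}$ & $0.757$ & $0.451$ & $0.099$ & $0.028$ & $1.193$--$1.214$ & $0.21$ & $0.25$\\
$3.865\times10^{11}$ & $-0.859$ & $-0.275$ & $0.459$ & $0.048$ & $1.239$--$1.282$ & $0.095$ & $0.078$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Position of the zero from (\ref{bracket}), and the lower bounds (\ref{lowFB}) and (\ref{lowLR}) for $s_0\gg m_t^2$.
In the last line the chiralities are exchanged, so $K_{LL}$ vanishes and $\hat A_{LR}(s_0)<0$.}
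\label{tab}
\end{table}

Table \ref{tab} shows three examples, all of which satisfy (\ref{chiral}).
The first two lines use $z_L$ and the first- and third-generation bulk masses of Ref.~\cite{HKT}.
The third uses the warp factor of benchmark B of the GUT-inspired model \cite{LHC}, with representative negative bulk masses.
It applies to $u\bar u\to t\bar t$ only, because $d_R$ mixes with additional bulk fields in that model.
In all three cases $\sqrt{s_0}$ lies between $2.3$ and $2.6$ times $m_W/|\sin\theta_H|$.
For benchmark B, with $\theta_H=0.10$, the zero is at about 2.0 TeV, while the first KK gluon is near 10 TeV.

For $s\le s_0$ and profiles (\ref{prof}) with $|c|\le|c_q|$, the same Cauchy-Schwarz estimate gives $\kappa<1.1$ in these examples.
The right-hand side of (\ref{width}) is then below $0.05$ for $\alpha_s=0.1$.

As a check of (\ref{J}), take $z_L=10^{15}$ and $k/z_L\simeq0.467$ TeV, which corresponds to $m_1=1144$ GeV.
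We obtain $WJ_{qt}\simeq26.8\ {\rm TeV}^{-2}$.
The three modes tabulated in Ref.~\cite{HKT} give $\sum_ng_{u_R}^ng_{b_R}^n/m_n^2\simeq26.8\ {\rm TeV}^{-2}$.
We compare with $b_R$ because it has the bulk mass $c_t$ and is almost exactly a zero mode.

\subsection{Asymmetries in proton-proton collisions}

The LHC charge asymmetry $A_C$ is the asymmetry in the sign of $|y_t|-|y_{\bar t}|$.
At leading order and without angular cuts,
\begin{equation}
\sigma_{t\bar t}\,A_C=2\sum_q\int_{x_1>x_2}dx_1dx_2\,
\big[q(x_1)\bar q(x_2)-\bar q(x_1)q(x_2)\big]\,\hat\sigma\,\hat A_{FB},
\label{AC}
\end{equation}
where $q(x)$ and $\bar q(x)$ are parton densities and we neglect initial $b$ quarks.
If $q(x)/\bar q(x)$ increases with $x$, as expected for valence flavors, the bracket is positive.
Then $A_C$ in a mass bin has the sign of $\hat A_{FB}$ given in (ii).

The upper bounds need no assumption on the parton densities.
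Consider a mass bin whose upper edge has $u\le1$, and let $f$ be the $q\bar q$ fraction of the QCD cross section in that bin.
Since $V_R\ge1-u$ and $V_L\ge1$, we have $\hat\sigma/\hat\sigma_0\ge1-u$.
Eq.~(\ref{upper}) then bounds the hadronic asymmetries generated by KK gluons:
\begin{equation}
|A_C|\le\frac38\,\frac{fu}{1-fu},\qquad |A_{LR}|\le\frac12\,\frac{fu}{1-fu}.
\end{equation}
For example, $\theta_H=0.1$, $m_{t\bar t}<800$ GeV and an assumed $f=0.2$ give $|A_C|<0.02$ and $|A_{LR}|<0.03$ for every warp function.

We now return to the parameter points of Ref.~\cite{HKT}, where $\theta_H=\pi/2$.
Table \ref{tab} gives $\sqrt{s_0}<200$ GeV and $\sqrt{2s_0/(1-\eta)}<290$ GeV, both below the $t\bar t$ threshold.
By (\ref{reverse}), $\hat A_{LR}<0$ and $\hat A_{FB}>0$ from threshold up to $m_1$.
The first sign agrees with Ref.~\cite{HKT}, but the second does not.

This disagreement does not come from our use of zero mode profiles at large $\theta_H$.
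Keep only the first KK gluon, which dominates in Ref.~\cite{HKT}, and give it an arbitrary width $\Gamma$.
The known one-resonance formula \cite{FR} reads
\begin{equation}
\Delta_R-\Delta_L=
\frac{s\,g_q^-g_t^-\,\big[2(s-m_1^2)+s\,g_q^+g_t^+\big]}{(s-m_1^2)^2+m_1^2\Gamma^2},
\qquad g^\pm=g^1_R\pm g^1_L .
\end{equation}
The couplings tabulated there give $g_q^-g_t^->0$ for $q=u,d$, and $g_q^+g_t^+=37.0$ and $48.1$ for $z_L=10^{15}$ and $10^{20}$.
The expression is thus positive for $\sqrt s>259$ GeV and $266$ GeV, respectively, for any $\Gamma$.\footnote{
The formula $\Gamma_1=(\alpha_s/12)\,m_1\sum_i(g_i^1)^2$ with $\alpha_s=0.118$ gives about 2.4 TeV for $z_L=10^{15}$.
This is one third of the width listed in Ref.~\cite{HKT}. The sign of the asymmetry does not depend on this factor.}
By (\ref{AC}), these parameters give a positive charge asymmetry, opposite in sign to the reported values $-0.04$ and $-0.4$.

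\section{Conclusion}

We have analyzed QCD parity violation in top pair production for gauge-Higgs unification with any monotonic warp function, including all KK gluons.
The quark masses order the wave functions in the extra dimension, and this ordering forces a zero of one chiral amplitude between $g_w^2f_H^2$ and $m_1^2$.
The forward-backward asymmetry has a definite sign below the zero and a guaranteed size at it.
Under the mild condition (\ref{chiral}) the same is true of the left-right asymmetry, and both change sign between $s_0$ and $2s_0/(1-\eta)$, provided that this is below $m_1^2$.
Below $g_w^2f_H^2$, both are bounded in terms of the Higgs decay constant alone, with optimal coefficients.
In the RS examples the zero lies near $2.5\,m_W/|\sin\theta_H|$, almost independently of the warp factor.

Our results are at tree level in the color-octet channel, supplemented by the absorptive parts of quark loops.
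Dispersive loop corrections and electroweak KK exchange are not included.
Near $m_1$ the KK gluon is strongly coupled and loop corrections can be large, so the upper end of the range (\ref{reverse}) is only a tree-level statement.
We have not simulated events, and we claim no new exclusion limit.

Other data constrain the same amplitudes.
Eqs.~(\ref{order}) and (\ref{rep}) give $0\le G_{q_Rt_L}\le G_{q_Rt_R}\le G_{q_Rq_R}$ in every geometry.
Dijet angular distributions \cite{CMS} probe the last of these, and may place the zero well above 2 TeV.
Wherever the zero lies, the sign of the charge asymmetry below it tests the relative sign of $c_q$ and $c_t$.
The sign of the top polarization then tells which chirality is localized near the TeV brane.

\end{document}
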